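# ℓp regression in $n^{(p-2)/(3p-2)}$ least-squares solves: one loop, one potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Nguyen and Vladu proved that reweighted least squares solves $\ell_p$ regression to accuracy $\epsilon$ with $O(p^2n^{(p-2)/(3p-2)}\log n\log(n/\epsilon))$ linear system solves. We give a short, self-contained proof of a slightly stronger bound. The algorithm is a single loop of damped reweighted least squares, and we show that one duality gap contracts in every iteration. The proof uses no iterative refinement, residual problem or acceleration. Their low-precision theorem follows as a corollary.

## 1. Introduction

Let $A\in\mathbb R^{d\times n}$, let $b$ lie in the column span of $A$, and let $0<\epsilon\le1$. Call $x$ *feasible* if $Ax=b$. The $\ell_p$ regression problem asks for a feasible $x$ with
$$\|x\|_p\le(1+\epsilon)\,\mathrm{OPT},\qquad \mathrm{OPT}=\|x^*\|_p=\min_{Ay=b}\|y\|_p .$$
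As in [9], we work in exact arithmetic and count linear system solves. We assume $p>2$, $n\ge2$ and $b\ne0$, since otherwise the feasible point of least $\ell_2$ norm is optimal. Throughout,
$$\gamma=\frac{p-2}{3p-2}.$$

### Previous results

The main theorem of Ene, Nguyen and Vladu is the following.

**Theorem A** ([9, Theorem 1.2]). *There is an algorithm for $\ell_p$ regression that solves $O(p^2\log n\log(n/\epsilon))$ subproblems, each with $O(n^\gamma)$ solves of systems $\tilde AD\tilde A^\top\phi=\zeta$. Here $D$ is nonnegative and diagonal, $\tilde A$ is $A$ with one row appended, and $\zeta$ is zero except in its last coordinate.*

They also prove a low-precision bound by a separate analysis.

**Theorem B** ([9, Theorem 1.1]). *There is an algorithm for $\ell_p$ regression that solves $O(\log\log n+\log(1/\epsilon))$ subproblems, each with*
$$O\Big(\Big(\epsilon^{-\frac{2p-3}{p-2}}+n^{\gamma}\,\epsilon^{-\frac{3p^2-4p}{3p^2-8p+4}}\Big)\log\frac{n}{\epsilon^{p/(p-2)}}\Big)$$
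*solves of systems $ADA^\top\phi=b$.*

Both algorithms first compute the feasible point of least $\ell_2$ norm, and so will we.

The exponent $\gamma$ is due to Adil, Kyng, Peng and Sachdeva [1]. Their bound is $O(p^2n^\gamma\log(n/\epsilon))$ from the least-squares start. They also state $O(pn^\gamma\log(n/\epsilon))$ from a warm start, which costs $O(pn^\gamma\log n\log^2p)$ solves. The high-accuracy proofs of this exponent that I know take one of two routes.

- **Iterative refinement** [1, 9, 11]. A two-sided Taylor estimate reduces the problem to a sequence of mixed $\ell_2+\ell_p$ residual problems. An inner algorithm solves each one, given a guess of its value. Its low-width and high-width iterations are counted separately.
- **Monteiro–Svaiter acceleration** [6, 11, 12]. An accelerated outer method calls an inner solver for proximal or ball-constrained problems. With Lewis weights, [11, 12] also replace $n$ by the smaller dimension in overconstrained problems, which we do not attempt.

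Simpler reweighting schemes have had weaker guarantees. That of Adil, Peng and Sachdeva [2] has exponent $(p-2)/(2p-2)$. Storn's dual scheme [13] converges linearly on regularized problems, at a rate that depends on the regularization.

### What is new

**Theorem 1.** *Let $2<p<\infty$ and $N=24\,n^\gamma(1+p/\ln n)$. Started at any feasible $x^0$, the algorithm of Section 2 returns a feasible $x$ with $\|x\|_p\le(1+\epsilon)\mathrm{OPT}$ within*
$$2+N\ln\frac{2n\|x^0\|_\infty^p}{\epsilon\,\mathrm{OPT}^p}$$
*iterations. Each iteration solves one system $ADA^\top\phi=b$ with $D$ positive and diagonal.*

From the least-squares start this is $O(p^2n^\gamma\log(n/\epsilon))$, a factor $\log n$ below the total in Theorem A. Section 4 deduces Theorems A and B, including the stated forms of their linear systems. All our implied constants are absolute.

The main contribution is the proof. The proof of Theorem A in [9] takes about a dozen lemmas and imports the refinement inequalities of [1]. Ours takes two lemmas and imports nothing beyond convexity and Hölder's inequality. It has no inner loop, no guess of the optimum, no separate counts of two kinds of iteration, and no special case for $p$ near $2$. To my knowledge, the step size and the per-iteration contraction in Lemma 3 are new.

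Several ingredients are borrowed.

- The damped update and the invariant $|x_i|\le w_i$ come from the Physarum dynamics that Straszak and Vishnoi [14] analysed for $\ell_1$.
- Potentials combining total weight with energy are also known for $\ell_1$ [4, 10].
- Inequality (1) below is standard; see [8].
- The idea that a floor on the weights turns one large coordinate into a gain in energy is from Christiano et al. [7]. A floor tied to the current error appears in [2].
- Warm starts obtained by doubling the exponent, used in Section 4.2, are from [1, 3]. An earlier homotopy method for this problem is [5].

## 2. The algorithm

For a positive vector $w\in\mathbb R^n$, define
$$E(w)=\min_{Az=b}\sum_i w_i^{p-2}z_i^2,\qquad \Phi(w)=\|w\|_p^p-E(w),$$
and let $z(w)$ be the minimizer. It costs one solve: $z(w)=DA^\top\phi$, where $D=\operatorname{diag}(w_i^{2-p})$ and $ADA^\top\phi=b$.

> **Algorithm.** Set $x=x^0$, and $w_i=\|x^0\|_\infty$ for all $i$. Repeat:
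>
> 1. Compute $z=z(w)$ and $\Phi=\Phi(w)$. If $\Phi\le\frac\epsilon2\|w\|_p^p$, return $x$.
> 2. Set
> $$s=\max\Big\{2,\ \max_i\frac{|z_i|}{w_i}\Big\},\qquad \lambda=\frac{s^{2/p}-1}{2(s-1)},\qquad \tau=\Big(\frac{\Phi}{4n}\Big)^{1/p}.$$
> 3. Update
> $$x\leftarrow(1-\lambda)x+\lambda z,\qquad w_i\leftarrow\max\{(1-\lambda)w_i+\lambda|z_i|,\ \tau\}.$$

The step size is half a chord slope. Let
$$c(t)=\frac{t^{2/p}-1}{t-1},\qquad c(1)=\frac2p .$$
Since $t^{2/p}$ is increasing and concave, $c$ is positive and nonincreasing on $[0,\infty)$. We have $\lambda=c(s)/2$, so $0<\lambda\le1/p$.

Here is the idea of the analysis, ignoring factors that depend on $p$. Averaging reduces $\Phi$ by a fraction of about $\lambda\approx s^{2/p-1}$. The coordinate attaining $s$ reduces it by a further fraction of about $s^2/n$. Whatever $s$ is, one of these is at least $n^{-\gamma}$.

## 3. Proof of Theorem 1

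**Lemma 2.** *Let $w,v$ be positive vectors, $z=z(w)$ and $r_i=w_i^{p-2}$. Then*
$$\Phi(v)\le\sum_i r_i(v_i^2-z_i^2)-\sum_i\Delta_i,\qquad\text{where}\quad \Delta_i=\Big(1-\frac{w_i^{p-2}}{v_i^{p-2}}\Big)\big(r_iz_i^2-v_i^p\big).$$

*Proof.* Put $y=z(v)$ and $r_i'=v_i^{p-2}$. Since $y-z\in\ker A$, optimality of $z$ gives $\sum_i r_iz_iy_i=\sum_i r_iz_i^2$. Expanding $(r_i'y_i-r_iz_i)^2\ge0$ gives $r_i'y_i^2\ge2r_iz_iy_i-r_i^2z_i^2/r_i'$. Summing over $i$,
$$E(v)\ge\sum_i r_iz_i^2+\sum_i\Big(1-\frac{r_i}{r_i'}\Big)r_iz_i^2. \tag{1}$$
Subtract this from the identity $\|v\|_p^p=\sum_i r_iv_i^2+\sum_i(1-r_i/r_i')\,v_i^p$. ∎

**Lemma 3.** *Suppose that $\Phi=\Phi(w)>0$ and that $w_i^p\ge\Phi/(4n)$ for all $i$. Let $v$ be the weight vector produced by steps 2 and 3. Then $\Phi(v)\le(1-1/N)\,\Phi$.*

*Proof.* We use the notation of Lemma 2. Put $u_i=(1-\lambda)w_i+\lambda|z_i|$, so that $v_i=\max\{u_i,\tau\}$. The hypothesis says that $\tau\le w_i$, so $v_i$ lies between $w_i$ and $u_i$.

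**(a) Every $\Delta_i$ is nonnegative.** Let $t=|z_i|/w_i$. Since $t\le s$, we have $0<\lambda\le c(t)$. Hence $u_i/w_i=1+\lambda(t-1)$ lies between $1$ and $1+c(t)(t-1)=t^{2/p}$, and so does $v_i/w_i$. Thus $v_i^p$ lies between $w_i^p$ and $t^2w_i^p=r_iz_i^2$. The two factors of $\Delta_i$ are therefore both nonnegative or both nonpositive.

**(b) The first sum is at most $(1-\lambda/4)\Phi$.** We claim that
$$r_iv_i^2\le(1-\lambda)r_iw_i^2+\lambda r_iz_i^2+3\lambda\tau^p .$$
If $v_i=u_i$, this follows from convexity of the square. Otherwise $(1-\lambda)w_i\le\tau=v_i\le w_i$, and the claim follows from
$$v_i^2\le(1-\lambda)w_i^2+\lambda\tau^2\qquad\text{and}\qquad r_i\le(1-1/p)^{2-p}\,\tau^{p-2}\le3\tau^{p-2}.$$
Now subtract $r_iz_i^2$ from both sides of the claim and sum over $i$. Since $\sum_i r_i(w_i^2-z_i^2)=\Phi$ and $n\tau^p=\Phi/4$, the right side sums to $(1-\lambda/4)\Phi$. Lemma 2 gives
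$$\Phi(v)\le\Big(1-\frac\lambda4\Big)\Phi-\sum_i\Delta_i. \tag{2}$$

**(c) Either $\lambda/4\ge1/N$, or some $\Delta_j\ge\Phi/N$.** Let $T=2n^\gamma$ and $K=T^{p/(p-2)}$. Then
$$K\ge T\ge2,\qquad K^{1-2/p}=T,\qquad K^2T=T^{1/\gamma}\ge8n .$$
In particular $K\ge n^{1/3}$.

Suppose first that $s\le K$. Then
$$\lambda\ge\frac{c(K)}2\ge\frac{K^{2/p}-1}{2K}=\frac{1-K^{-2/p}}{2T}.$$
Since $1/(1-e^{-a})\le1+1/a$ for $a>0$, we get
$$\frac4\lambda\le8T\Big(1+\frac{p}{2\ln K}\Big)\le16n^\gamma\Big(1+\frac{3p}{2\ln n}\Big)\le N .$$

Suppose instead that $s>K$. Then $s=|z_j|/w_j$ for some $j$. Here $u_j>w_j\ge\tau$, so
$$\rho:=\frac{v_j}{w_j}=1+\lambda(s-1)=\frac{1+s^{2/p}}2 .$$
The AM–GM inequality gives $\rho\ge s^{1/p}$, so $\rho^{p-2}\ge K^{1-2/p}\ge2$. Convexity gives $\rho^p\le(1+s^2)/2$. Therefore
$$\Delta_j=(1-\rho^{2-p})(s^2-\rho^p)\,w_j^p\ \ge\ \frac12\cdot\frac{s^2-1}2\cdot\frac{\Phi}{4n}\ \ge\ \frac{K^2\,\Phi}{32n}\ \ge\ \frac{\Phi}{4T}\ \ge\ \frac\Phi N .$$

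The lemma follows from (2), (a) and (c). ∎

*Proof of Theorem 1.* Step 3 keeps $x$ feasible. By the triangle inequality it also preserves $|x_i|\le w_i$ for all $i$. Hence, at all times,
$$\mathrm{OPT}\le\|x\|_p\le\|w\|_p. \tag{3}$$

When the algorithm stops, the stopping test and Hölder's inequality give
$$\Big(1-\frac\epsilon2\Big)\|w\|_p^p\le E(w)\le\sum_i w_i^{p-2}(x_i^*)^2\le\|w\|_p^{p-2}\,\mathrm{OPT}^2 .$$
So $\|x\|_p\le\|w\|_p\le(1-\epsilon/2)^{-1/2}\,\mathrm{OPT}\le(1+\epsilon)\mathrm{OPT}$.

It remains to count iterations. Initially $\Phi\le n\|x^0\|_\infty^p=nw_i^p$, so the condition $w_i^p\ge\Phi/(4n)$ holds. The condition persists, because step 3 and Lemma 3 give $v_i^p\ge\Phi(w)/(4n)\ge\Phi(v)/(4n)$. After $k$ updates we therefore have
$$\Phi\le e^{-k/N}\,n\|x^0\|_\infty^p .$$
By (3), the algorithm stops once $\Phi\le\frac\epsilon2\mathrm{OPT}^p$, if not before. This gives the stated bound. ∎

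## 4. The theorems of Ene, Nguyen and Vladu

### 4.1 Theorem A

Let $x^0$ be the feasible point of least $\ell_2$ norm. Then
$$\|x^0\|_\infty\le\|x^0\|_2\le\|x^*\|_2\le n^{1/2-1/p}\,\mathrm{OPT}.$$
By Theorem 1, the number of solves is
$$O\Big(n^\gamma\Big(1+\frac p{\log n}\Big)\Big(p\log n+\log\frac1\epsilon\Big)\Big)=O\Big(p^2n^\gamma\log\frac n\epsilon\Big).$$
In the terms of Theorem A, this is $O(p^2\log(n/\epsilon))$ blocks of $\lceil n^\gamma\rceil$ solves.

Our systems do not need the appended row. To match Theorem A literally, each can be replaced by one system of the form stated there. Append to $A$ the row $g^\top$, where $g=D^{-1}x$ and $x$ is the current feasible point, and consider
$$\tilde AD\tilde A^\top\begin{pmatrix}\psi\\ \alpha\end{pmatrix}=\begin{pmatrix}ADA^\top&b\\ b^\top&x^\top D^{-1}x\end{pmatrix}\begin{pmatrix}\psi\\ \alpha\end{pmatrix}=\begin{pmatrix}0\\1\end{pmatrix}.$$
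Any solution has $\alpha\ne0$. Otherwise $A^\top\psi=0$, so $b^\top\psi=0$, contradicting the last equation. Hence $\phi=-\psi/\alpha$ solves $ADA^\top\phi=b$.

If there is no solution, then $(0,1)^\top$ is outside the range of $\tilde A$. This means $g\perp\ker A$, so $z(w)=x$. Either way we obtain $z(w)$, which proves Theorem A. ∎

### 4.2 Theorem B

**Corollary 4.** *Let $2<p\le\infty$, with $\gamma=1/3$ if $p=\infty$, and let $P=\min\{p,\,4\epsilon^{-1}\ln n\}$. Then $\ell_p$ regression can be solved by at most $\log_2P$ runs of the algorithm, each with $O(n^\gamma\epsilon^{-1}\log(n/\epsilon))$ solves of systems $ADA^\top\phi=b$. The total number of solves is*
$$O\Big(n^\gamma\Big(\log P+\frac P{\log n}\Big)\log\frac n\epsilon\Big).$$

*Proof.* For $q\le q'$ we have $\|y\|_{q'}\le\|y\|_q\le n^{1/q-1/q'}\|y\|_{q'}$. So a $\beta$-approximate solution for $\ell_q$ is $\beta n^{1/q-1/q'}$-approximate for $\ell_{q'}$.

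Let $p_0=2$ and $p_k=\min\{2p_{k-1},P\}$, stopping when $p_k=P$. Begin with the feasible point of least $\ell_2$ norm. For $k=1,2,\dots$, run the algorithm with exponent $p_k$ and accuracy $\epsilon/4$, starting from the previous output.

Write $\mathrm{OPT}_k$ for the optimum with exponent $p_k$. The starting point $x$ of run $k$ satisfies
$$\Big(\frac{\|x\|_\infty}{\mathrm{OPT}_k}\Big)^{p_k}\le(1+\epsilon/4)^{p_k}\,n^{p_k/p_{k-1}-1}\le n^2 .$$
Since $\gamma$ increases with $p$, Theorem 1 bounds the cost of this run by $O(n^\gamma(1+p_k/\ln n)\log(n/\epsilon))$. Both counts follow, because $p_k/\ln n\le4/\epsilon$ and $\sum_kp_k\le3P$.

If $P=p$, the last output is accurate enough. Otherwise $n^{1/P}=e^{\epsilon/4}$, and its approximation ratio for $\ell_p$ is at most $(1+\epsilon/4)e^{\epsilon/4}\le1+\epsilon$. ∎

Theorem B follows, since $\log_2P=O(\log\log n+\log(1/\epsilon))$ and $\frac{3p^2-4p}{3p^2-8p+4}\ge1$.
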